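\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bu}{\mathbf U}
\newcommand{\ba}{\mathbf A}
\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\sh}{\mathsf h}
\newcommand{\PZ}{\mathcal P^+_{\mathbb Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

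\title[Demazure modules as graded limits]{Demazure modules of arbitrary level and irreducible representations of simply--laced quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all irreducible finite--dimensional representations of a quantum affine algebra of type $A$, $D$ or $E$ whose graded limit is a stable Demazure module, of any level $\ell$. Every such representation is a tensor product of Kirillov--Reshetikhin modules of length $\ell$ and one further module, whose Drinfeld polynomials we list. This gives an explicit necessary and sufficient condition for a Demazure module $D(\ell,\lambda)$ to be the graded limit of an irreducible representation. It answers, in all simply--laced types, two questions of Brito, Chari and Moura, who treated level two in type $A$. The necessity of the condition comes from a vanishing theorem for the derived functors of spaces of $q$--vertex operators.
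\end{abstract}
\maketitle

\section*{Introduction}

An irreducible finite--dimensional representation of a quantum affine algebra is specified by its Drinfeld polynomials, but closed formulae for its character are available only for special families. One way to find such formulae, going back to \cite{Cha01,CPweyl}, is to set $q=1$ and to view the result as a module for the current algebra $\lie g[t]$. This module is called the graded limit. The method works best when the graded limit is a $\lie g[t]$--stable Demazure module $D(\ell,\lambda)$, for then one has both a presentation and the Demazure character formula.

Several families with this property are known when $\lie g$ is simply--laced. Irreducible tensor products of fundamental modules give all stable Demazure modules of level one \cite{CL,FoL}. Irreducible tensor products of Kirillov--Reshetikhin modules of length $\ell$ give the modules $D(\ell,\ell\nu)$, see \cite{FoL,Naoi17}. Brito, Chari and Moura \cite{BCM} showed that, for $\lie{sl}_{n+1}$, the prime representations of Hernandez and Leclerc \cite{HL} lead to level two, and that every stable Demazure module of level two is a graded limit. They asked what happens at level three and above, and what happens for other Lie algebras, and they pointed out that some Demazure modules are then too small. Later work went in the direction of larger modules and of bounds. Generalized Demazure modules were obtained as graded limits in type $D$ in \cite{CDM}, and Demazure modules were used to bound dimensions from below in \cite{KV}. We refer to \cite{BCKV} for a survey. To our knowledge it has not been determined which Demazure modules are graded limits, or which representations have them as limits.

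We solve both problems at every level and in all simply--laced types. The answer has two parts. The integrable module containing $D(\ell,\lambda)$ must have a highest weight which is a sum of dominant weights of level one. In addition, the non--zero residues modulo $\ell$ of the coordinates of $\lambda$ must lie along a path in the Dynkin diagram and satisfy a short list of inequalities. One of these inequalities involves distances in the diagram. For $\lie{sl}_3$ the conditions always hold. For $\lie{sl}_4$ they first fail at level three. For $E_8$ they hold only if $\lambda$ is divisible by $\ell$.

To prove that the conditions are sufficient we bound the graded limit from both sides, as in \cite{BCM,Moura,Naoi13}. The converse needs a different tool, because it concerns arbitrary irreducible representations, whose characters we cannot compute. We show that a representation with limit $D(\ell,\lambda)$ admits a non--zero $q$--vertex operator of level $\ell$. We then use the cyclic symmetry behind the $q$--difference equations of Frenkel and Reshetikhin \cite{FR} to show that no such operator exists if the Drinfeld polynomials have one of certain small divisors, whatever their other factors may be.

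Section 1 contains the precise statements, some examples and a plan of the proof.

\section{The main results}

\subsection{Lie algebras and Demazure modules}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra of type $A$, $D$ or $E$. Let $I$ be the vertex set of its Dynkin diagram, $d(i,j)$ the distance between two vertices and $\sh$ the Coxeter number. The symbols $\alpha_i$, $\omega_i$, $P$, $P^+$, $R^+$, $x_\alpha^\pm$ have their usual meaning, $\theta$ is the highest root, and $(\alpha,\alpha)=2$ for every root $\alpha$. Define $i^*$ by $\omega_{i^*}=-w_0\omega_i$. For connected $J\subset I$ put $\alpha_J=\sum_{j\in J}\alpha_j$, and write $\alpha_{i,j}$ for $\alpha_J$ if $J$ is the path from $i$ to $j$.

Let $\widehat{\lie g}$ be the untwisted affine Lie algebra, with Weyl group $\widehat W$ and standard subalgebras $\widehat{\lie n}^+\subset\widehat{\lie b}$. Affine weights are taken modulo the null root. Given $\ell\ge1$ and $\lambda\in P^+$, let $\Lambda$ be the dominant weight in $\widehat W(\lambda+\ell\Lambda_0)$. Let $v_{\ell,\lambda}$ be the extremal vector of weight $\lambda+\ell\Lambda_0$ in the integrable highest weight module $V(\Lambda)$. The stable Demazure module of level $\ell$ is
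$$D(\ell,\lambda)=\bu(\lie g[t])v_{\ell,\lambda}\subset V(\Lambda).$$

\subsection{Drinfeld polynomials and graded limits}
Let $\bu_q$ be the quantum affine algebra over $\bc(q)$, without the scaling element. We use the conventions of \cite{Cha02}; in particular
$$\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i .$$
For $i\in I$ and $r\in\bz$, let $\bom_{i,r}$ be the $I$--tuple of polynomials with $1-q^ru$ in position $i$ and $1$ elsewhere. We call $r$ its \emph{parameter}. Let $\PZ$ be the monoid generated by these tuples, and extend $\wt\bom_{i,r}=\omega_i$ to a homomorphism $\PZ\to P^+$. Let $V(\bpi)$ be the irreducible type one module with Drinfeld polynomials $\bpi\in\PZ$. The element
$$\bom^{(m)}_{i,r}=\bom_{i,r}\bom_{i,r+2}\cdots\bom_{i,r+2m-2}$$
is a \emph{string of length $m$} at the vertex $i$, and $V(\bom^{(m)}_{i,r})$ is a Kirillov--Reshetikhin module.

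Let $\ba$ be the local ring of $\bc[q]$ at $q=1$. Suppose that $V$ is a finite--dimensional highest weight module with highest weight in $\PZ$. By \cite{CPweyl} its highest weight vector generates an $\ba$--lattice, which specializes at $q=1$ to a module $\overline V$ for the loop algebra. The \emph{graded limit} $L(V)$ is the pull--back of $\overline V$ by the automorphism $x\otimes t^r\mapsto x\otimes(t-1)^r$ of $\lie g[t]$. We put $L(\bpi)=L(V(\bpi))$. We write $\ch$ for characters with respect to $\lie h$, so that $\ch V=\ch L(V)$.

\subsection{Balanced weights and zigzags}\label{zigzag}
Fix $\ell\ge 1$. Every $\lambda\in P^+$ can be written uniquely as $\ell\nu+\lambda_0$, with $\nu\in P^+$ and $0\le(\lambda_0,\alpha_i)<\ell$ for all $i\in I$.

\begin{defn}
The weight $\lambda$ is \emph{$\ell$--balanced} if $\lambda=\lambda^1+\cdots+\lambda^\ell$ for some $\lambda^x\in P$ with
\begin{equation}\label{bal}
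|(\lambda^x-\lambda^y,\alpha)|\le1,\qquad 1\le x,y\le\ell,\quad \alpha\in R^+.
\end{equation}
An \emph{$\ell$--zigzag} of weight $\lambda_0$ consists of two pieces of data. The first is an expression
$$\lambda_0=m_1\omega_{i_1}+\cdots+m_k\omega_{i_k},\qquad k\ge0,\quad 0<m_s<\ell,$$
in which $i_1,\dots,i_k$ are distinct and lie in this order on a path of the Dynkin diagram. The second is a division of $\{1,\dots,k\}$ into intervals, called \emph{blocks}, such that
\begin{enumerate}[(Z1)]
\item $m_s+\cdots+m_{s'}\le\ell$ for every block $\{s,\dots,s'\}$;
\item $m_s+m_{s+1}\ge\ell$ if $s$ and $s+1$ are in different blocks;
\item $m_s+\cdots+m_{s'}\ge\ell-d(i_s,i_{s'})$ for every block $\{s,\dots,s'\}$ other than the first and the last.
\end{enumerate}
An \emph{$\ell$--zigzag polynomial} is an element $\prod_{s}\bom^{(m_s)}_{i_s,r_s}$ attached to such data, where $r_1\in\bz$ is arbitrary and
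\begin{equation}\label{rs}
r_{s+1}=\begin{cases} r_s+2m_s+d(i_s,i_{s+1})&\text{if $s$ and $s+1$ are in the same block},\\
r_s+2m_s-2\ell-d(i_s,i_{s+1})&\text{otherwise}.\end{cases}
\end{equation}
\end{defn}

Clearly $\lambda$ is $\ell$--balanced if and only if $\lambda_0$ is. Condition \eqref{bal} says that the $\lambda^x$ lie in the closure of a single alcove. Hence $\lambda$ is $\ell$--balanced exactly when $\Lambda$ is a sum of dominant weights of level one. In type $A$ this is always so.

\subsection{The classification}

\begin{thm}\label{first}
Let $\bpi\in\PZ$, $\lambda=\wt\bpi$ and $\ell\ge1$. Then $L(\bpi)\cong D(\ell,\lambda)$ as $\lie g[t]$--modules if and only if $\lambda$ is $\ell$--balanced and
$$V(\bpi)\cong V(\bpi_0)\otimes V(\bphi_1)\otimes\cdots\otimes V(\bphi_N),$$
where $\bpi_0$ is an $\ell$--zigzag polynomial, $N\ge0$, and $\bphi_1,\dots,\bphi_N$ are strings of length $\ell$.
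\end{thm}

Such a tensor product is irreducible when the parameters of different factors are far apart, by (Q4) below. Theorem \ref{first} therefore implies the following.

\begin{thm}\label{second}
The module $D(\ell,\lambda)$ is isomorphic to $L(\bpi)$ for some $\bpi\in\PZ$ if and only if $\lambda$ is $\ell$--balanced and there is an $\ell$--zigzag of weight $\lambda_0$.
\end{thm}

\subsection{Some special cases}
In these examples, ``occurs'' means ``is isomorphic to some $L(\bpi)$''.

(a) A weight is $2$--balanced if and only if it is congruent modulo $2P$ to a weight $\mu$ which is zero or conjugate to a minuscule weight. The support of such a $\mu$ lies on a path, since otherwise $(\mu,\alpha_J)=\pm2$ for some $J$. Blocks of size two then give a zigzag. So $D(2,\lambda)$ occurs if and only if $\lambda$ is $2$--balanced. In type $A$ the $2$--zigzag polynomials form the set $\PZ(1)$ of \cite{BCM}, and Theorem \ref{first} gives Theorem 1 of that paper together with its converse.

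(b) For $\lie{sl}_3$ every $D(\ell,\lambda)$ occurs. For $\lie{sl}_4$, write $\lambda_0=a\omega_1+b\omega_2+c\omega_3$. Then $D(\ell,\lambda)$ occurs if and only if
$$abc=0,\qquad\text{or}\qquad a+b+c\le\ell,\qquad\text{or}\qquad \min(a,c)\le\ell-b\le\max(a,c).$$
At level three the only exception is $a=b=c=2$.

(c) The module $D(4,3\omega_1+\omega_2+\omega_4+3\omega_5)$ occurs for $\lie{sl}_6$, but $D(4,3\omega_1+\omega_2+\omega_3+3\omega_4)$ does not occur for $\lie{sl}_5$. The difference is due to (Z3).

(d) For $E_8$, the module $D(\ell,\lambda)$ occurs if and only if $\lambda\in\ell P^+$.

\subsection{An outline of the proof}
Section \ref{known} lists the results that we quote. The proof of Theorem \ref{first} then has four steps.

(i) If $L(\bpi)\cong D(\ell,\lambda)$, then $\bpi$ is not divisible by certain elements with $\ell+1$ factors (Section \ref{vertex}).

(ii) If $\bpi$ can be cut into $\ell$ slices, then $L(\bpi)$ maps onto $D(\ell,\lambda)$. If this map is an isomorphism, the weights of the slices satisfy \eqref{bal} (Section \ref{slices}).

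(iii) For the representations listed in the theorem, the defining relations of $D(\ell,\lambda)$ hold in $L(\bpi)$. With (ii), this proves sufficiency (Section \ref{suff}).

(iv) The restrictions found in (i) and (ii) force $\bpi$ to be of the stated form (Section \ref{nec}).

\subsection{Further questions}
We do not treat non--simply--laced algebras. There the local Weyl modules are in general larger than the Demazure modules of level one \cite{Naoi12}, so step (ii) would have to be changed. We also do not decide which $D(\ell,\lambda)$ are limits of \emph{reducible} highest weight modules. Irreducibility is essential in step (i), and it is natural to ask whether (Z3) can be weakened without it.

\section{Demazure modules and tensor products: known results}\label{known}

\subsection{Demazure modules}
We write $a_+=\max(a,0)$.
\begin{enumerate}[(D1)]
\item The module $D(\ell,\lambda)$ is generated by $v=v_{\ell,\lambda}$ with defining relations
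\begin{gather}
\lie n^+[t]v=0,\qquad (h\otimes t^r)v=\delta_{r,0}\lambda(h)v,\quad h\in\lie h,\label{hw}\\
(x_\alpha^-\otimes t^r)^{((\lambda,\alpha)-r\ell)_++1}v=0,\qquad \alpha\in R^+,\ r\ge0,\label{dem}
\end{gather}
see \cite{FoL,Naoi12}. Since $v$ is extremal, no exponent in \eqref{dem} can be lowered.
\item We have $\ch D(\ell,\lambda+\ell\omega_i)=\ch D(\ell,\lambda)\ch D(\ell,\ell\omega_i)$, by \cite{CSVW,VV}.
\item For every $\ell$, the module $D(1,\lambda)$ has a filtration with quotients of the form $D(\ell,\mu)$, by \cite{Joseph,Naoi12}. We call such a filtration a flag of level $\ell$.
\item There is a map of $\lie g[t]$--modules $\bu(\lie g[t])(v_{\ell,\lambda}\otimes v_{\ell',\lambda'})\to D(\ell+\ell',\lambda+\lambda')$ sending generator to generator.
\end{enumerate}
The last statement follows from Kostant's form of the PRV conjecture \cite{Kumar,Mathieu}; see \cite{KRV} for symmetric Kac--Moody algebras. That theorem says that the $\widehat{\lie g}$--module generated by a tensor product of extremal vectors of weights $\xi$ and $\xi'$ has an irreducible summand with extremal weight $\xi+\xi'$. One projects onto this summand.

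\subsection{Tensor products}
Put $\bal_{i,c}=\bom_{i,c-1}\bom_{i,c+1}\prod_{d(i,j)=1}\bom_{j,c}^{-1}$. These elements are multiplicatively independent. There are integers $c_{ij}(s)\ge0$ such that
\begin{equation}\label{cij}
\bom_{j,0}\,\bom_{j^*,\sh}=\prod_{i,s}\bal_{i,s-1}^{c_{ij}(s)},
\end{equation}
and we set $S_{ij}=\{s:c_{ij}(s)>0\}$.
\begin{enumerate}[(Q1)]
\item The module $V(\bom_{i,r})\otimes V(\bom_{j,s})$ is reducible if and only if $|r-s|\in S_{ij}$. Moreover $S_{ij}=S_{ji}\subset[d(i,j)+2,\sh]$ and $S_{i^*j}=\sh+2-S_{ij}$, see \cite{Fujita}. The dual of $V(\bom_{i,r})$ is $V(\bom_{i^*,r-\sh})$, where duals are taken so that $V^*\otimes V\to\bc(q)$ is a module map.
\item Let $\bpi=\bom_{i_1,r_1}\cdots\bom_{i_n,r_n}$, with $r_b-r_a\notin S_{i_ai_b}$ whenever $a<b$. Then $V(\bom_{i_1,r_1})\otimes\cdots\otimes V(\bom_{i_n,r_n})$ is a highest weight module. In the reversed tensor product the highest weight vector generates $V(\bpi)$. See \cite{Cha02,Kas02}. We denote the tensor product by $W(\bpi)$ when $r_1\ge\cdots\ge r_n$.
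\item Let $\bpi=\bpi_1\cdots\bpi_n$. The composition factors of $V(\bpi_1)\otimes\cdots\otimes V(\bpi_n)$ are $V(\bpi)$, once, and modules $V(\bpi\prod\bal_{k,c}^{-1})$ with non--empty product \cite{FM}. If $\bal_{k,c}$ appears in this product with $c$ maximal (resp.\ minimal), then $\bom_{k,c+1}$ (resp.\ $\bom_{k,c-1}$) divides $\bpi$, since nothing else can cancel its inverse.
\item Let $\bphi$ be a string at $i$, with least and greatest parameters $r^-$ and $r^+$. Suppose that no factor $\bom_{j,s}$ of $\bpi$ satisfies $s-r^+\in S_{ij}$ or $r^--s\in S_{ij}$. Then $V(\bpi)\otimes V(\bphi)$ is irreducible.
\end{enumerate}
The last statement is a case of \cite[Theorem 3]{Cha02}. By that theorem $V(\bpi)\otimes V(\bphi)$ is highest weight unless the parameter $r^--2$ appears at a step with vertex $i$, when the braid group acts on $\bpi$ along a reduced word for $w_0$. By \eqref{cij}, a factor $\bom_{j,s}$ contributes the parameters $s-2+S_{ij}$ to these steps. The Cartan involution gives the corresponding statement for the dual module, and a module which is highest weight together with its dual is irreducible. Duality and the Cartan involution also show that $\ch V(\bpi)$ is unchanged if all parameters of $\bpi$ change sign.

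Let $\mathcal C[a,b]$ be the category of finite--dimensional modules whose composition factors $V(\bpi)$ have all their parameters in $[a,b]$. By (Q3) it is closed under tensor products.

\subsection{Graded limits}
The generator of $L(\bpi)$ satisfies \eqref{hw} with $\lambda=\wt\bpi$, and it satisfies \eqref{dem} for $r=0$. By a \emph{chain of length $m$} we mean an element
$$\prod_{y=0}^{m-1}\bom_{j_y,\;r+d(j_0,j_y)+2y},$$
where $j_0,\dots,j_{m-1}$ lie in this order on a path, with repetitions allowed.
\begin{enumerate}[(L1)]
\item We have $L(W(\bpi))\cong D(1,\wt\bpi)$ by \cite{CL,FoL}, and $\ch V(\bom^{(m)}_{i,r})=\ch D(m,m\omega_i)$ by \cite{DK,FoL,Nak}.
\item If $\lie g$ is of type $A$ and $\bpi$ is a chain, then $V(\bpi)$ is an evaluation module \cite{CPsmall}. Hence $L(\bpi)$ is irreducible over $\lie g$ and is annihilated by $t\lie g[t]$.
\item A map $V(\bpi)\to\bigotimes_x V(\bpi^x)$ which preserves highest weight vectors induces a map $L(\bpi)\to\bigotimes_x L(\bpi^x)$ with the same property \cite{Moura}.
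\item Let $J\subset I$ be connected, and use the subscript $J$ for restriction to $J$. Consider the sum of the weight spaces with weights in $\lambda-\sum_{j\in J}\bz_+\alpha_j$, as a $\lie g_J[t]$--module. For $L(\bpi)$ it is $L(\bpi_J)$, see \cite{Moura,Naoi13}. For $D(\ell,\lambda)$ it is $D(\ell,\lambda_J)$, because $v_{\ell,\lambda}$ is an extremal vector of the irreducible $\widehat{\lie g}_J$--module which it generates.
\end{enumerate}

\section{Vertex operators and forbidden divisors}\label{vertex}

\subsection{Null modules}\label{null}
For a finite--dimensional module $V$ and an integral affine weight $\xi$ of level $\ell$, put
$$\chi_\xi(V)=\sum_{w\in\widehat W}(-1)^{l(w)}\dim V_{w\cdot\xi-\ell\Lambda_0},\qquad w\cdot\xi=w(\xi+\widehat\rho)-\widehat\rho .$$
For dominant $\xi$ these numbers are the coordinates of the class of $V$ in the Verlinde ring of level $\ell$. We call $V$ \emph{null} if they all vanish. Then $\chi_\xi(V)=0$ for every $\xi$, by antisymmetry.

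\begin{lem}
{\rm(i)} If $V$ is null, then so is its tensor product with any finite--dimensional module.

{\rm(ii)} If $\mu\in P^+$ and $(\mu,\theta)>\ell$, then $D(\ell+1,\mu)$ is null.
\end{lem}
\begin{proof}
Characters are invariant under the Weyl group, so $\chi_\xi(V\otimes V')=\sum_\mu\dim V'_\mu\,\chi_{\xi-\mu}(V)$. This proves (i).

Let $\mathcal A=\sum_w(-1)^{l(w)}w$. Then $V$ is null if and only if $\mathcal A(e^{\widehat\rho+\ell\Lambda_0}\ch V)=0$. Let $F$ be the character of $\bu(\widehat{\lie b})v_{\ell+1,\mu}$. The weight of $v_{\ell+1,\mu}$ is non--positive on the coroot $h_0$, so $F$ is $s_0$--invariant. By the Demazure character formula, $e^{(\ell+1)\Lambda_0}\ch D(\ell+1,\mu)$ is obtained from $F$ by applying Demazure operators $D_i$ with $i\in I$. Put $\eta=\widehat\rho-\Lambda_0$. Since $\eta(h_i)=1$ for $i\in I$, we have $\mathcal A(e^\eta D_iF')=\mathcal A(e^\eta F')$ for all $F'$. Since $\eta(h_0)=0$, we have $\mathcal A(e^\eta F)=0$. This proves (ii).
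\end{proof}

\subsection{The functors $E^p$}\label{functor}
Fix a dominant weight $\Lambda$ of level $\ell$. Let $V_q(\Lambda)^\vee$ be the irreducible integrable $\bu_q$--module of lowest weight $-\Lambda$, and let $V(\Lambda)^\vee$ be its classical counterpart. Let $M$ be the Verma module for $\bu_q$ of highest weight $\ell\Lambda_0$. For a finite--dimensional module $V$ set
$$E^p(V)=\Ext^p\bigl(V_q(\Lambda)^\vee\otimes V\otimes M,\ \bc(q)\bigr),$$
where extensions are taken in the category of weight modules for $\bu_q$. The functor $E^0$ is contravariant and left exact. Its values are spaces of $q$--vertex operators. The use of homology to compute Verlinde numbers is modelled on Teleman's work in the classical case \cite{Teleman}.

\begin{prop}
{\rm(i)} The spaces $E^p(V)$ are the cohomology of a finite complex whose $p$--th term is dual to $\bigoplus_{l(w)=p}V_{w\cdot\Lambda-\ell\Lambda_0}$. Its Euler characteristic is $\chi_\Lambda(V)$.

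{\rm(ii)} Let $V$ be a highest weight module with highest weight in $\PZ$. If $L(V)$ has a flag of level $\ell$, then $E^p(V)=0$ for $p>0$. If $L(V)$ is isomorphic to a module $D(\ell,\lambda)\subset V(\Lambda)$, then $E^0(V)\ne0$.
\end{prop}
\begin{proof}
Let $\bu_q^+$ be the subalgebra generated by the $e_i$. The module $M$ is induced from the Borel subalgebra, which is a Hopf subalgebra. The tensor identity and Shapiro's lemma therefore give
$$E^p(V)=\Ext^p\bigl(V_q(\Lambda)^\vee,\ (V\otimes\bc(q)_{\ell\Lambda_0})^*\bigr),$$
computed in the category of $\bu_q^+$--modules graded by weights.

The standard $\ba$--forms of $\bu_q^+$ and $V_q(\Lambda)^\vee$ are graded by the positive affine root cone, with pieces which are free of finite rank. They specialize to $\bu(\widehat{\lie n}^+)$ and $V(\Lambda)^\vee$, see \cite[Chapter 33]{Lusztig}. Since $\ba$ is local, the second form has a minimal graded free resolution over the first. This is a resolution of a free $\ba$--module by free $\ba$--modules, so it specializes to a minimal free resolution of $V(\Lambda)^\vee$. By \cite{GL}, its $p$--th term has one generator of weight $-w\cdot\Lambda$ for each $w$ of length $p$. This proves (i).

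For (ii), put
$$H_p(X)=H_p(\widehat{\lie n}^+,V(\Lambda)^\vee\otimes X)^{\lie h}.$$
The lattice of $V$ defines an $\ba$--form of the complex in (i). The cohomology of its specialization is dual to $H_\bullet(\overline V)$. Under specialization the dimension of cohomology cannot decrease, and the Euler characteristic is unchanged. So it suffices to prove the corresponding assertions for $H_p(\overline V)$.

Let $X$ be a finite--dimensional $\lie g[t]$--module. By the Hochschild--Serre spectral sequence and Kostant's theorem,
$$H_p(X)\cong H_p(t\lie g[t],V(\Lambda)^\vee\otimes X)^{\lie g}=H_p(\lie g[t],\lie g;V(\Lambda)^\vee\otimes X).$$
The automorphism $t\mapsto t-1$ fixes $\lie g$. It also preserves the isomorphism class of the $\lie g[t]$--module $V(\Lambda)^\vee$, because the Sugawara operator $L_{-1}$ realizes $-\partial_t$ and is locally nilpotent on this module. Hence $H_p(\overline V)\cong H_p(L(V))$.

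It remains to show that, for a Demazure module $X$ in a level $\ell$ module $V(\Lambda')$,
\begin{equation}\label{hp}
\dim H_p(X)=\delta_{p,0}\,\delta_{\Lambda,\Lambda'}.
\end{equation}
We prove this for all the $\widehat{\lie b}$--modules $X=V_w(\Lambda')$, by induction on $l(w)$. For $w=1$ it follows from \cite{GL}. Suppose that $s_iw>w$ and put $X'=V_{s_iw}(\Lambda')/V_w(\Lambda')$. By the string property of Demazure modules \cite{Kas93}, $X'$ has a filtration over $\bc h_i\oplus\bc e_i$ whose quotients are irreducible $\lie{sl}_2$--modules modulo their highest weight lines. Each non--zero quotient is the restriction of an $\lie{sl}_2$--module, with weights shifted by $-1$. Write $\widehat{\lie n}^+=\bc e_i\ltimes\lie u_i$, where $\lie u_i$ is the nilradical of the $i$--th minimal parabolic subalgebra. Since $\bigwedge^\bullet\lie u_i\otimes V(\Lambda)^\vee$ is integrable for the $i$--th copy of $\lie{sl}_2$, the map
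$$e_i:\bigl({\textstyle\bigwedge^\bullet}\lie u_i\otimes V(\Lambda)^\vee\otimes X'\bigr)_{-\alpha_i}\longrightarrow\bigl({\textstyle\bigwedge^\bullet}\lie u_i\otimes V(\Lambda)^\vee\otimes X'\bigr)_{0}$$
is bijective. Its cone computes $H_\bullet(X')$, which is therefore zero. This proves \eqref{hp}.
\end{proof}

\subsection{Cyclic symmetry}\label{rotate}
Let $B[s]$ be the pull--back of a module $B$ by the Hopf algebra automorphism $e_0\mapsto q^se_0$, $f_0\mapsto q^{-s}f_0$ which fixes the other generators. Thus $V(\bom_{i,r})[s]\cong V(\bom_{i,r+s})$. The next lemma is a derived form of the argument of \cite{FR}.

\begin{lem}
For finite--dimensional $X$ and $B$ we have $E^p(X\otimes B)\cong E^p(B[-2\ell-2\sh]\otimes X)$.
\end{lem}
\begin{proof}
Consider the map $x\otimes y\mapsto q^{-(\mu,\mu')}\Theta(y\otimes x)$ of \cite[32.1.5]{Lusztig}. Here $\mu,\mu'\in P$ are the finite parts of the weights of $x,y$, and $\Theta$ is the quasi--$R$--matrix, which lies in a completion of $\bu_q^-\otimes\bu_q^+$. A fractional power of $q$, constant on each coset of the root lattice, can be omitted. The operators $\Theta^{\pm1}$ act by finite sums if $x\in M$ or $y\in V_q(\Lambda)^\vee$.

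The map commutes with $e_i$ and $f_i$ for $i\ne0$. On a vector of level $c$ and finite weight $\mu$, the element $k_0$ acts by $q^{c-(\theta,\mu)}$. The extra factor $q^c$ rescales $e_0$ and $f_0$ on the other tensor factor, and we obtain isomorphisms
$$M\otimes B\cong B[\ell]\otimes M,\qquad B[\ell]\otimes V_q(\Lambda)^\vee\cong V_q(\Lambda)^\vee\otimes B.$$
Tensoring with a finite--dimensional module is exact and has exact adjoints. So for every weight module $Z$,
$$\Ext^p(Z\otimes B,\bc(q))\cong\Ext^p(Z,B^*)\cong\Ext^p(B^{**}\otimes Z,\bc(q)).$$
The square of the antipode multiplies each $e_i$ by $q^{-2}$, and so $B^{**}\cong B[-2\sh]$. Now move $B$ past $M$, then round to the front, and then past $V_q(\Lambda)^\vee$. The three shifts are $-\ell$, $-2\sh$ and $-\ell$.
\end{proof}

\subsection{A vanishing theorem}\label{vanish}

\begin{thm}\label{van}
Let $a\le b<a+2\ell+\sh$. Let $\bpi_+\in\PZ$ have all parameters greater than $b$, and let $\bpi_-\in\PZ$ have all parameters less than $a$. Then for every $X$ in $\mathcal C[a,b]$,
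$$E^p\bigl(W(\bpi_+)\otimes X\otimes W(\bpi_-)\bigr)=0,\qquad p>0.$$
\end{thm}
\begin{proof}
Denote the left hand side by $G^p(X)$. Suppose first that $X=Y_1\otimes\cdots\otimes Y_n$ is a product of fundamental modules, in any order. Write the whole tensor product as $Z\otimes B$, where $B$ begins with $Y_j$. The parameters in $Z$ are at least $a$, and those in $B[-2\ell-2\sh]$ are less than $a-\sh$. By (Q1), each factor of $Z$ commutes with each factor of $B[-2\ell-2\sh]$. Lemma \ref{rotate} gives
$$E^p(Z\otimes B)\cong E^p(Z\otimes B[-2\ell-2\sh]).$$
Make this replacement for $j=n,n-1,\dots,2$ in turn. The bounds on the parameters hold at each stage. In the resulting tensor product the parameters are weakly decreasing, so it is of the form $W(\bpi')$. By (L1), (D3) and Proposition \ref{functor}, we get $G^p(X)=0$ for $p>0$.

Now fix a finite saturated set of weights, and consider all $X$ in $\mathcal C[a,b]$ with weights in this set. By Proposition \ref{functor}(i), $G^p$ vanishes on this class for all large $p$. Suppose that $p>0$ and that $G^{p+1}$ vanishes on it. By (Q2), an irreducible $X$ in the class embeds in a product $X'$ of fundamental modules, which is again in the class. The exact sequence
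$$G^p(X')\to G^p(X)\to G^{p+1}(X'/X)$$
gives $G^p(X)=0$. Hence $G^p$ vanishes on the whole class, and the theorem follows by descending induction.
\end{proof}

\begin{cor}
Let $a\le b<a+2\ell+\sh$.

{\rm(i)} Every composition factor of a null module in $\mathcal C[a,b]$ is null.

{\rm(ii)} Suppose that $L(\bpi)\cong D(\ell,\lambda)$. If $\bpi'$ divides $\bpi$ and has all parameters in $[a,b]$, then $V(\bpi')$ is not null.
\end{cor}
\begin{proof}
On $\mathcal C[a,b]$ the additive function $\chi_\Lambda$ equals $\dim E^0$, and so it is non--negative. This proves (i). (Positivity of this kind was conjectured in \cite{LLP}.)

For (ii), write $\bpi=\bpi_+\bpi_1\bpi_-$ according to whether the parameters lie above, in or below $[a,b]$. Suppose that $V(\bpi')$ is null. Then $V(\bpi_1)$ is a composition factor of the null module $V(\bpi')\otimes V(\bpi_1/\bpi')$, so it is null by (i). Hence $Z=W(\bpi_+)\otimes V(\bpi_1)\otimes W(\bpi_-)$ is null. Theorem \ref{van} gives $\dim E^0(Z)=\chi_\Lambda(Z)=0$ for every $\Lambda$. But $Z$ is a non--zero quotient of $W(\bpi)$, and so it maps onto $V(\bpi)$. Thus $E^0(V(\bpi))=0$ for every $\Lambda$, which contradicts Proposition \ref{functor}(ii).
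\end{proof}

\subsection{Two kinds of forbidden divisors}\label{forbid}

\begin{prop}
Suppose that $L(\bpi)\cong D(\ell,\lambda)$.

{\rm(i)} No chain of length greater than $\ell$ divides $\bpi$.

{\rm(ii)} If $\bphi$ is a string of length $\ell$ and $\bpi'\bphi$ divides $\bpi$, then $V(\bpi')\otimes V(\bphi)$ is irreducible.
\end{prop}
\begin{proof}
(i) It is enough to consider chains of length $\ell+1$. By (L4) we may assume that $\lie g$ is of type $A$. The parameters of the chain then differ by at most $2\ell+\sh-2$. Its weight $\mu$ satisfies $(\mu,\theta)=\ell+1$, so $D(\ell+1,\mu)$ is irreducible over $\lie g$. By (L2) and Lemma \ref{null}, the module attached to the chain is null. Now apply Corollary \ref{vanish}(ii).

(ii) We may assume that $\bphi=\bom^{(\ell)}_{i,0}$. Let $s-(2\ell-2)\in S_{ij}$ or $-s\in S_{ij}$. The parameters of $\bphi\,\bom_{j,s}$ differ by at most $2\ell+\sh-2$. By (Q4) and Corollary \ref{vanish}(ii), it suffices to show that $V(\bphi\,\bom_{j,s})$ is null. Changing the signs of all parameters and shifting them exchanges the two cases. So we assume that $s-(2\ell-2)\in S_{ij}$, and in particular $s\ge2\ell$.

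By (Q1) we have $2\ell+\sh-s\in S_{i^*j}$. Hence the highest weight module $V(\bom_{i^*,2\ell+\sh})\otimes V(\bom_{j,s})$ has a proper irreducible submodule $V(\bze)$. By (Q3), $\bze$ is obtained from $\bom_{i^*,2\ell+\sh}\bom_{j,s}$ by dividing by some $\bal_{k,c}$ with $s<c<2\ell+\sh$, and the one with $c$ maximal cancels $\bom_{i^*,2\ell+\sh}$. So the parameters of $\bze$ lie in $[2\ell,2\ell+\sh-1]$. By duality, $V(\bom_{j,s})$ is a quotient of $V(\bom_{i,2\ell})\otimes V(\bze)$. Using (Q3) again,
\begin{equation}\label{dorey}
\bom_{j,s}=\bom_{i,2\ell}\,\bze\prod\bal_{k,c}^{-1},\qquad\text{with all }c>2\ell .
\end{equation}
It follows also that $V(\bphi\,\bom_{j,s})$ is a composition factor of $K\otimes V(\bze)$, for some composition factor $K$ of $V(\bphi)\otimes V(\bom_{i,2\ell})$. If $K$ were not $V(\bom^{(\ell+1)}_{i,0})$, its highest weight would involve some $\bal_{k,c}^{-1}$ with $c<2\ell$. This is excluded by \eqref{dorey} and the independence of the $\bal_{k,c}$. So $K=V(\bom^{(\ell+1)}_{i,0})$, which is null by (L1) and Lemma \ref{null}. Then $K\otimes V(\bze)$ is a null module in $\mathcal C[0,2\ell+\sh-1]$, and Corollary \ref{vanish}(i) completes the proof.
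\end{proof}

\section{Slices and a lower bound for graded limits}\label{slices}

\subsection{Sliced polynomials}\label{lower}
We say that $\bpi$ is \emph{$\ell$--sliced} if $\bpi=\bpi^1\cdots\bpi^\ell$, where each $\bpi^x$ is a possibly empty product of elements $\bom_{i,\kappa(i)+2x}$. Here $\kappa$ is an integer valued function on the support of $\wt\bpi$, and we require $|\kappa(i)-\kappa(j)|\le d(i,j)$. For $\ell=2$ this includes the factorization $\bpi^o\bpi^e$ of \cite{BCM}. Lower bounds of the following kind appear in \cite{BCM,KV,Moura}.

\begin{prop}
Let $\bpi$ be $\ell$--sliced, of weight $\lambda$. Then $L(\bpi)$ maps onto $D(\ell,\lambda)$. If moreover $\dim V(\bpi)\le\dim D(\ell,\lambda)$, then this map is an isomorphism and the weights $\lambda^x=\wt\bpi^x$ satisfy \eqref{bal}.
\end{prop}
\begin{proof}
If $\bom_{i,r}$ divides $\bpi^x$ and $\bom_{j,s}$ divides $\bpi^y$ with $x\le y$, then $r-s\le d(i,j)$, and so $r-s\notin S_{ij}$. By (Q2), $V(\bpi^x)\cong W(\bpi^x)$ and $V(\bpi)$ embeds in $V(\bpi^1)\otimes\cdots\otimes V(\bpi^\ell)$. Put $v'=v_{1,\lambda^1}\otimes\cdots\otimes v_{1,\lambda^\ell}$. By (L1), (L3) and repeated use of (D4), there are surjections
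$$L(\bpi)\to\bu(\lie g[t])v'\to D(\ell,\lambda).$$
Under the hypothesis on dimensions both are isomorphisms. Using (D1), compare the largest powers of $x_\alpha^-\otimes t^r$ which do not annihilate $v'$ and $v_{\ell,\lambda}$. We find
$$\sum_x\bigl((\lambda^x,\alpha)-r\bigr)_+=\Bigl(\sum_x\bigl((\lambda^x,\alpha)-r\bigr)\Bigr)_+ .$$
So no integer $r$ lies strictly between two of the numbers $(\lambda^x,\alpha)$, and this is \eqref{bal}.
\end{proof}

\subsection{The case of two vertices}\label{two}
We call $\bpi$ \emph{restricted} if it is a product of strings of lengths $0<m_i<\ell$, one at each vertex $i$ of a subset $\Sigma\subset I$. Let $r_i^-$ and $r_i^+$ be the least and greatest parameters of the string at $i$. Two distinct vertices of $\Sigma$ are \emph{neighbours} if no vertex of $\Sigma$ lies between them. For neighbours $i,j$ we put $\ell_{ij}=\min(\ell,m_i+m_j)$, so that $\ell_{ij}>\max(m_i,m_j)$. We draw an arrow
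\begin{equation}\label{arrow}
i\to j\qquad\text{if}\qquad r_j^+-r_i^-=2\ell_{ij}-2+d(i,j).
\end{equation}
At most one of $i\to j$ and $j\to i$ can hold.

\begin{prop}
Let $\lie g=\lie{sl}_{n+1}$ with $n\ge2$, and let $\bpi$ be restricted, of weight $\lambda$, with $\Sigma=\{1,n\}$. If there is an arrow between $1$ and $n$, then $L(\bpi)\cong D(\ell,\lambda)$. Otherwise $\ch V(\bpi)\ne\ch D(\ell,\lambda)$.
\end{prop}
\begin{proof}
Put $a=m_1$ and $b=m_n$. Let $X$ be any non--zero finite--dimensional $\lie g[t]$--module generated by a vector $v$ which satisfies \eqref{hw} and $(x^-_{\alpha_i}\otimes t\bc[t])v=0$ for all $i$. Taking commutators, we see that $(x_\alpha^-\otimes t^r)v=0$ for $r\ge1$, unless $(\alpha,r)=(\theta,1)$. Hence $\bu(t\lie g[t])v$ is spanned by the vectors $(x_\theta^-\otimes t)^cv$, and these are annihilated by $\lie n^+$. So $X\cong\bigoplus_{c=0}^{e}V(\lambda-c\theta)$ over $\lie g$, for some $e\le\min(a,b)$. By (D1), $X$ is a quotient of $D(a+b-e,\lambda)$. The latter is a module of the same kind with the same $e$, so the two are isomorphic.

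By (L2) and (L4) this applies to $X=L(\bpi)$. Thus $L(\bpi)\cong D(\ell',\lambda)$ for a unique $\ell'$ with $\max(a,b)\le\ell'\le a+b$, and $\ell'$ is determined by the character. Also $D(\ell,\lambda)\cong D(\ell_{1n},\lambda)$. It therefore suffices to prove that, for $\max(a,b)<m\le a+b$,
\begin{equation}\label{level}
\ell'=m\iff 2m-2+d(1,n)\in\{r_n^+-r_1^-,\ r_1^+-r_n^-\}.
\end{equation}
Suppose that $r_n^+-r_1^-=2m-2+d(1,n)$; the other case is symmetric. Then $\bpi$ is $m$--sliced, with $\kappa(1)=r_1^--2$ and $\kappa(n)=\kappa(1)+d(1,n)$. Proposition \ref{lower} gives $\ell'\le m$. The string at $1$ and the last $m-a$ factors of the string at $n$ form a chain of length $m$. Proposition \ref{forbid}(i), at level $\ell'$, gives $\ell'\ge m$.

Finally, suppose that the right hand side of \eqref{level} holds for no $m$ in the given range. Since $S_{1n}=\{d(1,n)+2\}$, we can apply (Q4) with $\bphi$ the longer string. So $V(\bpi)$ has the character of $V(a\omega_1)\otimes V(b\omega_n)$, and $\ell'=\max(a,b)$.
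\end{proof}

\subsection{Slicing by intervals}\label{intervals}
Let $\bpi$ be restricted, and suppose that any two neighbours are joined by an arrow. Choose intervals $T_i\subset\{1,\dots,\ell\}$ of size $m_i$, for $i\in\Sigma$. For each arrow $i\to j$ put
$$g_{ij}=\max T_j-\min T_i+1-\ell_{ij}.$$

\begin{lem}
{\rm(i)} If $0\le g_{ij}\le d(i,j)$ for all arrows, then $\bpi$ is $\ell$--sliced, with $\wt\bpi^x=\sum_{i:\,x\in T_i}\omega_i$.

{\rm(ii)} Every $\ell$--zigzag polynomial is $\ell$--sliced.
\end{lem}
\begin{proof}
Put $\kappa(i)=r_i^--2\min T_i=r_i^+-2\max T_i$. For an arrow $i\to j$ we get $\kappa(j)-\kappa(i)=d(i,j)-2g_{ij}$. Summing along paths proves (i).

For a zigzag polynomial, \eqref{rs} says that $i_s\to i_{s+1}$ inside a block and that $i_{s+1}\to i_s$ between blocks. Place the intervals of each block from left to right, leaving a gap of at most $d(i_s,i_{s+1})$ between $T_{i_s}$ and $T_{i_{s+1}}$. By (Z1) and (Z3) we can do this so that every block except the first begins at $1$, and every block except the last ends at $\ell$. Inside a block $g_{ij}$ is the size of a gap, and between blocks it is zero. So (i) applies.
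\end{proof}

\section{The Demazure relations in the graded limit}\label{suff}

In this section we prove that the conditions in Theorem \ref{first} are sufficient.

\subsection{Adding relations}\label{add}
Let $v$ be the generator of $L(\bpi)$ and $\lambda=\wt\bpi$. For $(\alpha,r)\in R^+\times\bz_+$ put $n(\alpha,r)=(\lambda,\alpha)-r\ell$. We call the pair $(\alpha,r)$ \emph{good} if $v$ satisfies the corresponding relation \eqref{dem}. All pairs $(\alpha,0)$ are good. If $(\lambda,\alpha_i)=0$, then all pairs $(\alpha_i,r)$ are good.

\begin{lem}
Suppose that $(\alpha,r)$ is a sum of good pairs, and that the values of $n$ on the summands are all non--negative or all non--positive. Then $(\alpha,r)$ is good.
\end{lem}
\begin{proof}
We use a known property of the Heisenberg algebra; compare \cite{Naoi13}. If $z=[x,y]$ commutes with $x$ and $y$, and $x^{a+1}v=y^{b+1}v=0$, then $z^{a+b+1}v=0$. Indeed, the vector $(yx-az)v$ is annihilated by $x^a$ and by $y^{b+1}$. By induction on $a+b$ it is annihilated by $z^{a+b}$. The same holds for $(xy+bz)v$, and the difference of these two vectors is $(a+b+1)zv$.

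If there are at least two summands, then one of them, say $(\gamma,s)$, satisfies $(\alpha,\gamma)>0$. So $\alpha-\gamma\in R^+$, and $(\alpha-\gamma,r-s)$ is good by induction on the number of summands. Now take $x=x^-_{\alpha-\gamma}\otimes t^{r-s}$ and $y=x^-_\gamma\otimes t^s$.
\end{proof}

\subsection{A decomposition of the positive roots}\label{roots}
Fix an $\ell$--zigzag of weight $\lambda=\lambda_0$, and let $\Sigma=\{i_1,\dots,i_k\}$. For $0\le u\le k$ put $p_u=m_1+\cdots+m_u$. For $u<u'$ put $\gamma(u,u')=\alpha_{i_{u+1},i_{u'}}$, so that $(\lambda,\gamma(u,u'))=p_{u'}-p_u$.

We call $s\in\{1,\dots,k-1\}$ a \emph{cut} if $s$ and $s+1$ are in different blocks. By (Z3), no two cuts are consecutive. If there are $c$ cuts strictly between $u$ and $u'$, then (Z1) and (Z2) give
\begin{equation}\label{shi}
c\,\ell\le p_{u'}-p_u\le(c+1)\ell .
\end{equation}

\begin{lem}
Suppose that $\lambda$ is $\ell$--balanced. Then every $\alpha\in R^+$ is a sum of simple roots $\alpha_i$ with $i\notin\Sigma$ and of roots $\gamma(u,u')$, in such a way that $p_u\equiv p_{u'}\pmod\ell$ for all but at most one of the latter.
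\end{lem}
\begin{proof}
The coefficients of $\alpha$ are unimodal along any path. For otherwise there is a subpath $J$ on which they are constant, and whose two adjacent vertices on the path have larger coefficients. Then $(\alpha,\alpha_J)\le-2$, which is impossible for positive roots.

Let $a_s$ be the coefficient of $\alpha_{i_s}$ in $\alpha$, and put $a_0=a_{k+1}=0$. Let $U$ and $U'$ be the multisets in which $u\in\{0,\dots,k\}$ has multiplicity $(a_{u+1}-a_u)_+$ and $(a_u-a_{u+1})_+$ respectively. They have the same size, and every element of $U$ is less than every element of $U'$. Take any matching of $U$ with $U'$. The sum of the $\gamma(u,u')$ over the matched pairs has coefficient $a_s$ at $i_s$. Its coefficients strictly between $i_s$ and $i_{s+1}$ are at most $\min(a_s,a_{s+1})$. By unimodality, $\alpha$ minus this sum is a sum of simple roots $\alpha_i$ with $i\notin\Sigma$.

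Choose the matching so that $p_u\equiv p_{u'}$ for as many pairs as possible, and discard these pairs from $U$ and $U'$. Then $p_u\not\equiv p_{u'}$ for all remaining $u\in U$ and $u'\in U'$. We must show that now $|U|\le1$.

Let $\lambda^1,\dots,\lambda^\ell$ be as in \eqref{bal}. They vanish on $\alpha_i$ for $i\notin\Sigma$. Put $\gamma(0,0)=0$. For each $u$, the number $(\lambda^x,\gamma(0,u))$ equals $\lfloor p_u/\ell\rfloor+1$ for $x$ in some set $X_u$, and equals $\lfloor p_u/\ell\rfloor$ for the other $x$. Condition \eqref{bal} for the root $\gamma(u,u')$ shows that one of $X_u$, $X_{u'}$ contains the other. After renumbering the $\lambda^x$, each $X_u$ is an initial segment of $\{1,\dots,\ell\}$. Then
$$(\lambda^x,\gamma(u,u'))=\#\{y\in\bz:\ p_u<y\le p_{u'},\ y\equiv x \ (\mathrm{mod}\ \ell)\}.$$
Extend $g(x)=(\lambda^x,\alpha)$ periodically to $\bz$. It follows that
\begin{equation}\label{jump}
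g(x+1)-g(x)=\#\{u\in U:p_u\equiv x\}-\#\{u'\in U':p_{u'}\equiv x\}.
\end{equation}
Suppose that $U$ is not empty. Let $y_0$ and $y_1$ be the least and the greatest of the integers $p_u-\ell\,\#\{\text{cuts}\le u\}$, for $u\in U$. For $u'\in U'$, the integer $p_{u'}-\ell\,\#\{\text{cuts}<u'\}$ lies in $[y_1,y_0+\ell]$ by \eqref{shi}, and it is not an endpoint of this interval. So $p_{u'}$ is not congruent to any element of $[y_0,y_1]$. By \eqref{jump} we get $g(y_1+1)-g(y_0)\ge|U|$, and \eqref{bal} gives $|U|\le1$.
\end{proof}

\subsection{The graded limit for a zigzag polynomial}\label{ziglimit}

\begin{prop}
If $\bpi$ is an $\ell$--zigzag polynomial and $\lambda=\wt\bpi$ is $\ell$--balanced, then $L(\bpi)\cong D(\ell,\lambda)$.
\end{prop}
\begin{proof}
By (D1), Proposition \ref{lower} and Lemma \ref{intervals}, it suffices to show that all pairs are good. Restriction to subdiagrams, as in (L4), supplies two kinds of good pairs.

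First, suppose that there is no cut strictly between $u$ and $u'$. The restriction of $\bpi$ to the support of $\gamma(u,u')$ is then a chain. By (L2), the pair $(\gamma(u,u'),r)$ is good for $r\ge1$, and $n\le0$ on it by (Z1). Second, if $s$ is a cut, then $(\alpha_{i_s,i_{s+1}},1)$ is good by Proposition \ref{two}, and $n\ge0$ on it by (Z2).

Now let $\gamma=\gamma(u,u')$ be arbitrary, with $c$ cuts strictly between $u$ and $u'$. If $r\le c$, then $(\gamma,r)$ is a sum of $r$ pairs of the second kind and of pairs $(\alpha_i,0)$. If $r>c$, it is a sum of $c+1$ pairs of the first kind and of pairs $(\alpha_i,0)$ with $i\notin\Sigma$. By Lemma \ref{add}, $(\gamma,r)$ is good for all $r$.

Finally, write $\alpha\in R^+$ as a sum of roots $\beta_j$ as in Lemma \ref{roots}. All pairs $(\beta_j,r_j)$ are good, and at most one of the numbers $b_j=(\lambda,\beta_j)/\ell$ is not an integer. So any $r\in\bz_+$ is a sum of integers $r_j\ge0$ which satisfy either $r_j\le b_j$ for all $j$, or $r_j\ge b_j$ for all $j$. Lemma \ref{add} shows that $(\alpha,r)$ is good.
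\end{proof}

\subsection{Multiplication by a string}\label{string}
The substitution in the next proof is the one which defines the shift homomorphisms of \cite{FT}.

\begin{prop}
Let $\bphi$ be a string of length $\ell$ at $i$. If $L(\bpi)$ is a quotient of $D(\ell,\lambda)$, where $\lambda=\wt\bpi$, then $L(\bpi\bphi)$ is a quotient of $D(\ell,\lambda+\ell\omega_i)$.
\end{prop}
\begin{proof}
Let $x_j^\pm(z)=\sum_k x^\pm_{j,k}z^k$ and $\psi_j^\pm(z)$ be the Drinfeld currents. Let $v$ and $v'$ be the highest weight vectors of $V(\bpi)$ and $V(\bpi\bphi)$. The eigenvalues of $\psi_j^\pm(z)$ on $v'$ and $v$ agree for $j\ne i$. For $j=i$ their ratio is $q^\ell(1-bz)/(1-az)$, for some $a,b\in q^\bz$.

On $V(\bpi\bphi)$, multiply $x_i^-(z)$ and $\psi_i^\pm(z)$ by $z^{-1}-a$. On $V(\bpi)$, multiply $x_i^+(z)$ and $\psi_i^\pm(z)$ by $q^\ell(z^{-1}-b)$. Leave the other currents unchanged, and mark the new systems of operators by a tilde. Both systems satisfy the Drinfeld relations which express $[x^+,x^-]$ in terms of $\psi^\pm$, and those which move $\psi^\pm$ past $x^-$. The eigenvalues of $\tilde\psi^\pm$ on $v$ and $v'$ now coincide. Hence a word in the $\tilde x^+_{j,k}$, multiplied on the right by a word of opposite weight in the $\tilde x^-_{j,k}$, acts on $v$ and on $v'$ by the same scalar.

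Let $\Omega$ be a non--commutative polynomial, homogeneous in weight, with $\Omega(x^-_{j,k})v=0$. By what we have just shown, no word in the $x^+_{j,k}$ takes $\Omega(\tilde x^-_{j,k})v'$ to a non--zero multiple of $v'$. Since $V(\bpi\bphi)$ is irreducible, $\Omega(\tilde x^-_{j,k})v'=0$.

The lattice of $V(\bpi)$ is spanned over $\ba$ by words in the $x^-_{j,k}$ applied to $v$. So every element of $\bu(\lie n^-[t])$ which is homogeneous in weight and annihilates the generator of $L(\bpi)$ lifts to such an $\Omega$, with coefficients in $\ba$. Since $\tilde x^-_{i,k}=x^-_{i,k+1}-ax^-_{i,k}$, the substitution becomes, in the graded limit,
$$x_\alpha^-\otimes t^r\mapsto x_\alpha^-\otimes t^{r+(\omega_i,\alpha)}.$$
Applying it to \eqref{dem}, we see that $(\alpha,r)$ is good for $L(\bpi\bphi)$ whenever $r\ge(\omega_i,\alpha)$. If $r<(\omega_i,\alpha)$, then $(\alpha,r)$ is a sum of pairs $(\alpha_i,1)$ and $(\alpha_j,0)$, on which $n\ge0$. So it is good by Lemma \ref{add}.
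\end{proof}

\subsection{Proof of Theorem \ref{first}: sufficiency}
Let $V(\bpi)$ be a tensor product as in the theorem, with $\lambda$ an $\ell$--balanced weight. Then $\wt\bpi_0=\lambda_0$ is $\ell$--balanced. By Propositions \ref{ziglimit} and \ref{string}, $L(\bpi)$ is a quotient of $D(\ell,\lambda)$. The two modules have the same dimension, by Proposition \ref{ziglimit}, (L1) and (D2). So they are isomorphic.

\section{Representations whose graded limit is a Demazure module}\label{nec}

Throughout this section we assume that $L(\bpi)\cong D(\ell,\lambda)$.

\subsection{Reduction to the restricted case}
Restrict to a single vertex $i$, using (L4). By \cite{CPqa}, $V(\bpi_{\{i\}})$ is a tensor product of modules attached to strings. A product of non--trivial irreducible characters of $\lie{sl}_2$ determines its factors. By (D2), all these strings therefore have length $\ell$, apart from at most one shorter string. So $\bpi=\bpi_0\bphi_1\cdots\bphi_N$, where $\bpi_0$ is restricted of weight $\lambda_0$ and the $\bphi_j$ are strings of length $\ell$. Repeated use of Proposition \ref{forbid}(ii) gives
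$$V(\bpi)\cong V(\bpi_0)\otimes V(\bphi_1)\otimes\cdots\otimes V(\bphi_N).$$
Cancel the characters of the $V(\bphi_j)$, using (L1) and (D2), and then apply (L4). We get
\begin{equation}\label{char}
\ch V((\bpi_0)_J)=\ch D(\ell,(\lambda_0)_J)\qquad\text{for all connected }J\subset I.
\end{equation}
It remains to prove that $\bpi_0$ is an $\ell$--zigzag polynomial. For then Lemma \ref{intervals}, Proposition \ref{lower} and \eqref{char} show that $\lambda_0$, and hence $\lambda$, is $\ell$--balanced.

From now on the notation of Section \ref{two} refers to $\bpi_0$. By \eqref{char} and Proposition \ref{two}, any two neighbours are joined by an arrow.

\subsection{A bound on the parameters}\label{bound}

\begin{lem}
{\rm(i)} For all $i,j\in\Sigma$ we have $r_j^+-r_i^-\le2\ell-2+d(i,j)$.

{\rm(ii)} If $j_1\to j_2\to\cdots\to j_p$ lie in this order on a path and $p\ge3$, then $m_{j_1}+\cdots+m_{j_p}\le\ell$.
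\end{lem}
\begin{proof}
Let $i=j_1,\dots,j_p=j$ be the vertices of $\Sigma$ on the path from $i$ to $j$. By \eqref{arrow} there are integers $b_u$ and $b'_u=b_u+m_{j_u}$, with $b_1=0$, such that the string at $j_u$ has the parameters
$$r_i^-+d(i,j_u)+2y,\qquad b_u\le y<b_u'.$$
If $j_u\to j_{u+1}$, then $b'_{u+1}-b_u=\ell_{j_uj_{u+1}}\le m_{j_u}+m_{j_{u+1}}$. If $j_{u+1}\to j_u$, then $b'_u-b_{u+1}=\ell_{j_uj_{u+1}}+d(j_u,j_{u+1})$. In both cases $b_{u+1}\le b'_u$.

Assertion (i) says that $b'_p\le\ell$. Suppose that it fails. For $0\le y\le\ell$, let $u(y)$ be the least $u$ with $b'_u>y$. Then $b_{u(y)}\le y$, and $u(y)$ is weakly increasing with $u(0)=1$. Taking the factor indexed by $y$ from the string at $j_{u(y)}$, we obtain a chain of length $\ell+1$ which divides $\bpi$. This contradicts Proposition \ref{forbid}(i).

In the situation of (ii) we have
$$\ell\ge b_p'=\sum_{u=1}^{p-1}\ell_{j_uj_{u+1}}-\sum_{u=2}^{p-1}m_{j_u}.$$
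Since $\ell_{j_uj_{u+1}}>\max(m_{j_u},m_{j_{u+1}})$ and $p\ge3$, the right hand side is greater than each $\ell_{j_uj_{u+1}}$. So each $\ell_{j_uj_{u+1}}$ is less than $\ell$, and therefore equals $m_{j_u}+m_{j_{u+1}}$. Hence $b'_p=\sum_u m_{j_u}$.
\end{proof}

\subsection{Comparing the directions of the arrows}\label{direction}
Call an arrow between $i$ and $j$ \emph{light}, \emph{neutral} or \emph{heavy} according as $m_i+m_j$ is less than, equal to or greater than $\ell$. The \emph{corrected direction} of a light arrow is its own direction, and that of a heavy arrow is the opposite one. By Lemma \ref{bound}(ii),
\begin{equation}\label{light}
\text{two consecutive arrows on a path which point the same way are both light.}
\end{equation}

\begin{lem}
{\rm(i)} Along any path, all non--neutral arrows have the same corrected direction.

{\rm(ii)} The set $\Sigma$ lies on a path.
\end{lem}
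\begin{proof}
We use the following test. Let $J$ be connected, and choose intervals $T_i$ for $i\in\Sigma\cap J$ as in Section \ref{intervals}, with all $g_{ij}=0$. Put $g(x)=\#\{i:x\in T_i\}$, which is the value on $\alpha_J$ of the weight of the $x$--th slice. By \eqref{char} and Proposition \ref{lower}, any two values of $g$ differ by at most one.

(i) It suffices to compare two non--neutral arrows with only neutral arrows between them. Let $J$ be the smallest path containing both. If they are consecutive and point the same way, we are done by \eqref{light}. Otherwise \eqref{light} shows that the arrows in $J$ alternate in direction.

Call a vertex of $\Sigma\cap J$ inner if it is not an end of $J$. The arrows between inner vertices are neutral. So there is an integer $0<b<\ell$ such that $m_i=b$ at each inner source and $m_i=\ell-b$ at each inner sink. Take $T_i=[1,b]$ at the inner sources and $T_i=[b+1,\ell]$ at the inner sinks. At an end $j$, with $m=m_j$, take
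$$T_j=\begin{cases}[b+1,\,b+m]&\text{if $j$ is a sink and its arrow is light or neutral},\\
[\ell-m+1,\,\ell]&\text{if $j$ is a sink and its arrow is heavy},\\
[b-m+1,\,b]&\text{if $j$ is a source and its arrow is light or neutral},\\
[1,\,m]&\text{if $j$ is a source and its arrow is heavy}.\end{cases}$$
(The neutral cases will be used in (ii).) Then all $g_{ij}$ vanish. If the corrected direction points towards $j$, then $T_j$ contains $b+1$ but not $\ell$. If it points away from $j$, then $T_j$ contains $b$ but not $1$. If the two corrected directions were opposite, we would get $g(b+1)=g(\ell)+2$ or $g(b)=g(1)+2$. The test excludes both.

(ii) Suppose not. Then the diagram has a trivalent vertex $o$, and each of its three branches meets $\Sigma$. Let $j_1,j_2,j_3$ be the vertices of $\Sigma\setminus\{o\}$ nearest to $o$ on the three branches.

Assume that $o\in\Sigma$. By (i), at least one of the three arrows at $o$ is neutral. By \eqref{light}, the vertices $j_1,j_2,j_3$ are then all sinks or all sources in the smallest connected set $J$ containing them. Choose intervals as in (i), with $o$ as the only inner vertex. If the $j_u$ are sinks, then $g(b+1)=3$ and $g(1)=1$. If they are sources, then $g(b)=3$ and $g(\ell)=1$. Again the test excludes both.

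Assume that $o\notin\Sigma$. Then $j_1,j_2,j_3$ are pairwise neighbours. By \eqref{arrow}, the quantity $r_i^-+r_i^+$ increases strictly along arrows. So, writing $u$ for $j_u$, we may assume that $1\to2\to3$ and $1\to3$. Add the equations \eqref{arrow} for the first two arrows and subtract the one for the third. This gives
$$\ell_{13}=\ell_{12}+\ell_{23}-m_2+d(j_2,o).$$
If $\ell_{12}$ or $\ell_{23}$ equals $\ell$, the right hand side exceeds $\ell$. Otherwise it exceeds $m_1+m_3$. Both contradict the definition of $\ell_{13}$.
\end{proof}

\subsection{Proof of Theorem \ref{first}: necessity}
By Lemma \ref{direction} we can list $\Sigma$ as $i_1,\dots,i_k$ along a path, in such a way that all corrected directions point forwards. We write $m_s$ and $r_s^\pm$ for $m_{i_s}$ and $r^\pm_{i_s}$. Divide $\{1,\dots,k\}$ into blocks by cutting at each backward arrow.

The forward arrows are light or neutral, and the backward arrows are heavy or neutral. This gives (Z2) and, together with Lemma \ref{bound}(ii), it gives (Z1). It also shows that \eqref{arrow} is the same as \eqref{rs}, with $r_s=r_s^-$.

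Finally, let $\{s,\dots,s'\}$ be a block other than the first and the last, and put $m=m_s+\cdots+m_{s'}$. By \eqref{rs},
\begin{gather*}
r^+_{s-1}-r^-_s=2\ell-2+d(i_{s-1},i_s),\qquad r^+_{s'}-r^-_{s'+1}=2\ell-2+d(i_{s'},i_{s'+1}),\\
r^+_{s'}-r^-_s=2m-2+d(i_s,i_{s'}).
\end{gather*}
Hence
$$r^+_{s-1}-r^-_{s'+1}=2\ell-2+d(i_{s-1},i_{s'+1})+2\bigl(\ell-m-d(i_s,i_{s'})\bigr).$$
Lemma \ref{bound}(i) now gives $m\ge\ell-d(i_s,i_{s'})$, which is (Z3). So $\bpi_0$ is an $\ell$--zigzag polynomial, and Theorem \ref{first} is proved. \qed

\end{document}
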